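\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\sign{\operatorname{sign}}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}

\begin{document}

\title[A maximum principle for implied volatility smiles]{A three-point maximum principle and the shape of implied volatility smiles in L\'evy, Heston, and rough Heston models}
\author{Claude}
\date{Autonomous unpublished manuscript}


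\begin{abstract}
We prove that an infinitely divisible, non-Gaussian log-price whose L\'evy density is log-convex on each half-line generates a strictly U-shaped implied volatility smile, where one of the two branches may be absent if all jumps have the same sign. This applies at every maturity to the variance gamma, CGMY, normal inverse Gaussian, Meixner, and Kou models. We also prove that the log-price in a Volterra Heston model with completely monotone kernel is infinitely divisible with completely monotone L\'evy density. Consequently, every smile in the classical or rough Heston model has exactly one local minimum and no local maximum. The correlation may be any number in $(-1,1)$ and no Feller condition is required. The main tool is a three-point maximum principle which compares option prices with those in compound Poisson models with exponential jumps.
\end{abstract}

\maketitle
\tableofcontents

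\section{Introduction}

A classical theorem of Renault and Touzi \cite{RT} asserts that, when the volatility of an asset is independent of the Brownian motion driving its price, the implied volatility is an even function of log-moneyness which increases away from the money. Their argument represents the price as a mixture of lognormal variables with a common mean. This representation is lost when the volatility is correlated with the price or the price has asymmetric jumps, as is the case for the models fitted to equity options. Smiles computed in those models still appear to fall and then rise, but the available theorems concern limiting regimes or the neighborhood of one strike.

The question has a practical side. Smiles with a local maximum, called W-shaped, are observed before earnings announcements, and Glasserman and Pirjol \cite{GP} and Keller-Ressel \cite{KR} have begun to determine which models can produce them. One would like to know whether some choice of parameters in a standard model does so. We show that none does in the Heston model \cite{Heston}, the rough Heston model \cite{ER}, or any exponential L\'evy model whose jump density is log-convex on each half-line.

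In Part \ref{part:ID}, we prove a maximum principle for option prices generated by infinitely divisible laws and deduce the shape of their smiles. In Part \ref{part:Heston}, we show that the classical and rough Heston models belong to the class treated in Part \ref{part:ID}.

\subsection{Implied volatility and admissible laws}

Let $X$ be a real random variable with $\EE e^X=1$, representing the logarithm of the asset price at maturity divided by its forward price. It is convenient to replace the call price by
\begin{equation}
\label{eq:c}
c_X(k):=e^{-k/2}\,\EE\min\{e^X,e^k\}=e^{-k/2}\left(1-\EE(e^X-e^k)^+\right),\quad k\in\RR.
\end{equation}
By Jensen's inequality, $0<c_X\leq G$, where $G(k):=e^{-|k|/2}$. Moreover, $c_X<G$ exactly on the interior, $J_X$, of the convex hull of the support of $X$. For a normal variable with mean $-s^2/2$ and variance $s^2$, the quantity \eqref{eq:c} decreases strictly from $G(k)$ to $0$ as $s$ increases from $0$ to $\infty$. The \emph{total implied volatility}, $\Sigma_X(k)$, is the value of $s$ for which it equals $c_X(k)$. The function $\Sigma_X$ is continuous, and it is positive exactly on $J_X$. At maturity $T$, the usual implied volatility is $\Sigma_X/\sqrt T$.

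\begin{defn}[Strictly U-shaped function]
A function on an interval $J$ is \emph{strictly U-shaped} if there is a $k_*\in[-\infty,\infty]$ such that the function is strictly decreasing on $\{k\in J:k\leq k_*\}$ and strictly increasing on $\{k\in J:k\geq k_*\}$.
\end{defn}

We call a function \emph{log-convex on each half-line} if, on each of $(-\infty,0)$ and $(0,\infty)$, it either vanishes identically or is positive with convex logarithm. By H\"older's inequality, this class is closed under sums and positive mixtures. In particular, it contains the functions which are completely monotone in $|y|$ on each half-line.

\begin{defn}[Admissible law]
\label{defn:admissible}
We say that $X$ is \emph{admissible} if $\EE e^X=1$ and $X$ is infinitely divisible with a L\'evy density, $\pi$, which is log-convex on each half-line. Thus, for some $a\geq0$,
\begin{equation}
\label{eq:LK}
\EE e^{uX}=\exp\left(\frac a2(u^2-u)+\int_\RR\left(e^{uy}-1-u(e^y-1)\right)\pi(y)\,dy\right),\quad 0\leq\Real u\leq1.
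\end{equation}
We call $(a,\pi)$ the \emph{characteristics} of $X$.
\end{defn}

The only integrability requirements are $\int(1\wedge y^2)\pi\,dy<\infty$ and $\int_1^\infty e^y\pi\,dy<\infty$. An admissible law may have an atom, and its density need not be bounded.

\subsection{Examples}

\begin{exmp}[Exponential L\'evy models]
\label{exmp:Levy}
Up to constant factors, and with parameters which may depend on the sign of $y$, the L\'evy densities of the CGMY, normal inverse Gaussian, and Meixner processes have the forms
$$
|y|^{-1-Y}e^{-\lambda|y|},\qquad e^{\beta y}|y|^{-1}K_1(\lambda|y|),\qquad \frac{e^{\beta y}}{y\sinh\lambda y},
$$
respectively, where $Y\in[-1,2)$ and $K_1$ is the modified Bessel function. The first form includes the variance gamma ($Y=0$) and Kou ($Y=-1$) models. All three are log-convex on each half-line, so the risk-neutral log-price is admissible at every maturity, with or without a Brownian component.
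\end{exmp}

\begin{exmp}[Classical and rough Heston models]
\label{exmp:Heston}
Let $B,W$ be independent Brownian motions. The \emph{Volterra Heston model} \cite{ALP} is
\begin{equation}
\label{eq:Heston}
\begin{aligned}
X_t&=-\frac12\int_0^tV_s\,ds+\int_0^t\sqrt{V_s}\left(\rho\,dB_s+\sqrt{1-\rho^2}\,dW_s\right),\\
V_t&=V_0+\int_0^tK(t-s)\left(\kappa(\bar v-V_s)\,ds+\sigma\sqrt{V_s}\,dB_s\right).
\end{aligned}
\end{equation}
We always assume that
\begin{equation}
\label{eq:parameters}
V_0,\kappa,\bar v\geq0,\quad V_0+\kappa\bar v>0,\quad\sigma>0,\quad -1<\rho<1,
\end{equation}
that $K\not\equiv0$ is completely monotone on $(0,\infty)$, and that, for some $\delta\in(0,2]$ and every $T$,
\begin{equation}
\label{eq:kernel}
\int_0^\eta K(t)^2\,dt+\int_0^T(K(t+\eta)-K(t))^2\,dt=O(\eta^\delta)\quad\hbox{as }\eta\downarrow0.
\end{equation}
The choice $K\equiv1$ gives the Heston model. The choice $K(t)=t^{H-1/2}/\Gamma(H+\frac12)$ with $0<H<\frac12$ gives the rough Heston model, and finite positive sums of decaying exponentials give its multi-factor approximations.
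\end{exmp}

\subsection{Summary of main results and outline of the article}

Our main result, Theorem \ref{thm:shape}, states that if $X$ is admissible and not Gaussian, then $\Sigma_X$ is strictly U-shaped on $J_X$. If $X$ has jumps of both signs, then $\Sigma_X$ also tends to infinity in both wings. Theorem \ref{thm:ID} states that $X_T$ in \eqref{eq:Heston} is admissible, with jumps of both signs, for every $T>0$. Together they determine the shape of all classical and rough Heston smiles (Theorem \ref{thm:Heston}). In particular, it does not matter whether Feller's condition, $2\kappa\bar v\geq\sigma^2$, holds or whether the variance reaches zero.

To exclude a local maximum of $\Sigma_X$, one must show that $c_X$ minus a Black--Scholes price never has the sign pattern $+,-,+$. We prove a stronger assertion, for which a maximum principle is available. In Section \ref{sec:family}, we embed the Black--Scholes prices in a two-parameter family, $c_\theta$, generated by compound Poisson laws with one-sided exponential jumps. The derivatives of $c_\theta$ with respect to $\theta$ span the same space as a function $h$ and its derivative. In Section \ref{sec:inequalities}, we show that a three-point functional which annihilates $h$ and $h'$ is non-negative on translates of $h$ and on log-convex functions. In Section \ref{sec:maximum}, we use these inequalities to prove that the pricing equation cannot create the pattern $+,-,+$ in $c_X-c_\theta$, for any $\theta$ (Theorem \ref{thm:maximum}). Section \ref{sec:shape} contains the application to smiles, and Section \ref{sec:Heston} treats the Volterra Heston model by finding invariant discs for its Riccati equation.

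\subsection{Comparison with previous research}

Outside the uncorrelated case \cite{RT}, the Heston smile has been described at small maturity by Forde and Jacquier \cite{FJ} and at large maturity by Gatheral and Jacquier \cite{GJ}. Lee's moment formula \cite{Lee} governs the wings, and Al\`os and Le\'on \cite{AL} compute the curvature at the money in correlated models. For L\'evy models, see the survey by Tankov \cite{Tankov}. We are not aware of a published theorem which determines the shape of the whole smile at a fixed maturity in the correlated Heston model, the correlated rough Heston model, or a general class of asymmetric L\'evy models.

The closest earlier work is that of Glasserman and Pirjol \cite{GP}. They bound the number of times that a smile crosses a level by the number of times that the density crosses a lognormal density, less two. They also show that at least three lognormal laws must be mixed to obtain a W-shape, while Keller-Ressel \cite{KR} shows that two variance gamma laws suffice. Our argument does not count crossings of densities and needs no information about the density of $X$.

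The ingredients of our method have classical precedents. Three-point maximum principles were introduced by Korevaar \cite{Korevaar} and developed by Kennington \cite{Kennington} to prove concavity of solutions to differential equations. Convexity relative to a two-parameter family of curves is due to Beckenbach \cite{Beckenbach}, and our levelling argument is the one used for Chebyshev's alternation theorem. Lemma \ref{lem:positive} is a form of total positivity of order three \cite{Karlin, Weinberger}; we prove it directly.

For the classical Heston model, Lucic \cite{Lucic} showed that the singularities of the moment generating function are real, and del Ba\~no Rollin, Ferreiro-Castilla, and Utzet \cite{BFU} expressed the law of $X_T$ as an infinite convolution of Bessel-type laws. Theorem \ref{thm:ID} extends this structure to kernels for which no explicit formula exists. Its proof uses the correspondence between Pick functions and completely monotone jumps due to Rogers \cite{Rogers}; see also Kwa\'snicki \cite{Kwasnicki}.

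\subsection{Notation and conventions}

For an integrable function or finite measure $\varphi$ on $\RR$, we write $\hat\varphi(z):=\int e^{zk}\varphi(dk)$ for $z\in i\RR$. Hence the operator $\partial:=d/dk$ corresponds to multiplication by $-z$. We identify a measure with its density on any interval where it has one. Convolutions are taken over $\RR$ in Part \ref{part:ID} and over $[0,t]$ in Part \ref{part:Heston}. We let $\CC_+$ denote the open upper half-plane.

\part{A maximum principle for infinitely divisible laws and applications to implied volatility}
\label{part:ID}

\section{Option prices and a two-parameter comparison family}
\label{sec:family}

We first express $c_X$ in terms of the characteristics of $X$. We then introduce the comparison prices and describe their dependence on the parameters.

\subsection{Fourier representation of option prices}

Let $\mu_X(dy):=e^{y/2}\,\PP(X\in dy)$, a measure of mass at most one. Since $e^{-k/2}\min\{e^y,e^k\}=e^{y/2}G(k-y)$, we have
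\begin{equation}
\label{eq:Green}
c_X=G*\mu_X,\qquad\left(\tfrac14-\partial^2\right)c_X=\mu_X,\qquad\hat c_X(z)=\frac{\hat\mu_X(z)}{\frac14-z^2}.
\end{equation}
By dominated convergence, pointwise convergence of the transforms $\hat\mu_X$ implies uniform convergence of the prices $c_X$.

\begin{lem}[Kernel associated with an admissible law]
\label{lem:kernel}
Let $X$ be admissible with characteristics $(a,\pi)$, and define
$$
p(y):=e^{y/2}\pi(y),\qquad\nu(k):=\int_0^\infty2\sinh(r/2)\,p(k+r\sign k)\,dr,\quad k\neq0.
$$
Then $p$ and $\nu$ are log-convex on each half-line, $\nu\in L^1(\RR)$, and $\nu''-\frac14\nu=p$ on $\RR\setminus\{0\}$. Moreover,
\begin{equation}
\label{eq:muhat}
\hat\mu_X(z)=\exp\left(\left(z^2-\tfrac14\right)\left(\tfrac a2+\hat\nu(z)\right)\right).
\end{equation}
If $\pi$ is bounded, then $p,\nu',\nu''$ are integrable on $\RR\setminus\{0\}$, and $\nu,\nu'$ have finite one-sided limits at the origin.
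\end{lem}

\begin{proof}
With $u=z+\frac12$, direct integration gives
$$
e^{y/2}\int_0^y2\sinh\left(\frac{y-k}2\right)e^{zk}\,dk=\frac{e^{uy}-1-u(e^y-1)}{z^2-\frac14},\quad y\in\RR.
$$
We integrate this against $\pi$. For $z=0$ we find $\int\nu\,dk=2\int(e^{y/2}-1)^2\pi\,dy<\infty$, and then \eqref{eq:muhat} follows from \eqref{eq:LK} and Fubini's theorem. On each half-line, $\nu$ is a positive mixture of translates of $p$, so it is log-convex or zero. The remaining assertions follow from
$$
\nu'(k)=-\int_k^\infty\cosh\left(\frac{y-k}2\right)p(y)\,dy,\quad k>0,
$$
and the corresponding formula for $k<0$.
\end{proof}

\subsection{The comparison family}

Let $\Theta:=(0,\infty)\times(-2,2)$. For $\theta=(m,x)\in\Theta$, we define an admissible variable, $X_\theta$, by
\begin{equation}
\label{eq:family}
\hat\mu_{X_\theta}(z)=\exp\left(\left(z^2-\tfrac14\right)\frac m{1-xz}\right).
\end{equation}
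If $x=0$, this is the Black--Scholes law with variance $2m$. If $x\neq0$, then Lemma \ref{lem:kernel} shows that it is the law with $a=0$ and
$$
\pi(y)=Ae^{-y/x-y/2}1_{\{xy>0\}},\qquad A:=\frac m{|x|}\left(\frac1{x^2}-\frac14\right).
$$
We abbreviate $c_{X_\theta},\mu_{X_\theta},J_{X_\theta}$ to $c_\theta,\mu_\theta,J_\theta$. Changing the sign of $x$ corresponds to the reflection $k\mapsto-k$. Define $h=h_\theta$ by $\hat h=(1-xz)^{-2}\hat\mu_\theta$, so that
\begin{equation}
\label{eq:h}
\mu_\theta=(1+x\partial)^2h.
\end{equation}

If $x=0$, then $J_\theta=\RR$ and $h$ is a positive multiple of $e^{-k^2/4m}$. If $x>0$, the exponent in \eqref{eq:family} equals
$$
-\frac m{x^2}-\frac mxz+\frac{Ax}{1-xz},
$$
and $x/(1-xz)$ is the transform of $e^{-k/x}1_{\{k>0\}}$. We expand the exponential and write $y:=k+m/x$. We find that $J_\theta=\{y>0\}$ and
\begin{equation}
\label{eq:explicit}
\mu_\theta=e^{-m/x^2}\left(\delta_{-m/x}+e^{-y/x}g''(y)1_{\{y>0\}}\,dk\right),\qquad h=x^{-2}e^{-m/x^2}e^{-y/x}g(y)1_{\{y>0\}},
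\end{equation}
where
\begin{equation}
\label{eq:product}
g(y):=\sum_{j\geq0}\frac{A^jy^{j+1}}{j!\,(j+1)!}=y\prod_{n\geq1}\left(1+\frac y{\lambda_n}\right),\qquad\lambda_n>0,\quad\sum_{n\geq1}\lambda_n^{-1}<\infty.
\end{equation}
The second equality is the product formula for the Bessel function of order one, whose positive zeros are $2\sqrt{A\lambda_n}$ \cite[Section 15.41]{Watson}.

In all cases, $h$ is bounded and continuous on $\RR$, and it is smooth and positive on $J_\theta$. The logarithmic derivative, $\ell:=h'/h$, obeys $\ell'<0$ on $J_\theta$.

\begin{lem}[Dependence of the comparison prices on the parameters]
\label{lem:parameters}
The following hold.
\begin{enumerate}
\item\label{item:compact} The map $\theta\mapsto c_\theta$ extends continuously, in the supremum norm, to $\bar\Theta:=[0,\infty]\times[-2,2]$. If $\theta\in\bar\Theta\setminus\Theta$, then one of the functions $e^{k/2}c_\theta(k)$ and $e^{k/2}c_\theta(-k)$ equals $\min\{e^k,C\}$ for a constant $C\in[0,1]$.
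\item\label{item:tangent} If $\theta\in\Theta$ and $k\in J_\theta$, then $c_\theta(k)$ is differentiable with respect to the parameters at $\theta$, and
\begin{equation}
\label{eq:tangent}
\partial_mc_\theta(k)=-h(k)-xh'(k),\qquad\partial_xc_\theta(k)=mh'(k).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have
\begin{equation}
\label{eq:modulus}
|\hat\mu_\theta(i\xi)|=\exp\left(-m\,\frac{\xi^2+\frac14}{1+x^2\xi^2}\right)\leq e^{-m/4}.
\end{equation}
The continuous extension follows by dominated convergence, with $c_\theta=G$ when $m=0$ and $c_\theta=0$ when $m=\infty$. When $x=2$, the exponent in \eqref{eq:family} is $-\frac m2(z+\frac12)$, so $e^{k/2}c_\theta(k)=\min\{e^k,e^{-m/2}\}$. The case $x=-2$ follows by reflection. This proves Item \eqref{item:compact}.

Differentiating $\hat c_\theta$ gives $\partial_m\hat c_\theta=-(1-xz)\hat h$ and $\partial_x\hat c_\theta=-mz\hat h$, which is \eqref{eq:tangent} in the sense of distributions. On the set where $x\neq0$ and $k\in J_\theta$, formulas \eqref{eq:Green} and \eqref{eq:explicit} show that $c_\theta(k)$ is smooth in $(\theta,k)$, so \eqref{eq:tangent} holds pointwise there.

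It remains to consider $(m,x)\to(m_0,0)$. We split the Fourier inversion integral for $c_{(m,x)}-c_{(m_0,0)}$ at $|\xi|=1/|x|$. By \eqref{eq:modulus}, the region $|\xi|>1/|x|$ contributes $O(e^{-m_0/4x^2})=o(|x|)$. In the remaining region, the $\theta$-gradient of $\hat c_\theta(i\xi)$ is $O((1+|\xi|)e^{-m_0\xi^2/4})$ along the segment joining the two parameters. Dominated convergence now gives differentiability and \eqref{eq:tangent}.
\end{proof}

\section{Three-point inequalities}
\label{sec:inequalities}

Throughout this section, we fix $\theta\in\Theta$ and points $k_1<k_0<k_2$ in $J_\theta$. We set $e_1=e_2=1$ and $e_0=-1$. Because $\ell$ is strictly decreasing, $\ell(k_0)$ is a proper convex combination of $\ell(k_1)$ and $\ell(k_2)$, and we may make the

\begin{defn}[Three-point functional]
\label{defn:Lambda}
Let $\beta_1,\beta_0,\beta_2$ be the unique positive numbers with sum one such that
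$$
\Lambda\varphi:=\beta_1\varphi(k_1)-\beta_0\varphi(k_0)+\beta_2\varphi(k_2)
$$
obeys $\Lambda h=\Lambda h'=0$.
\end{defn}

The first lemma says that $\Lambda$ detects the only part of a perturbation which cannot be cancelled by varying $\theta$.

\begin{lem}[Levelling]
\label{lem:level}
For every real function $v$ on $\{k_1,k_0,k_2\}$, there is a $\tau\in\RR^2$ such that
$$
v(k_i)-\tau\cdot\nabla_\theta c_\theta(k_i)=e_i\Lambda v,\quad i=1,0,2.
$$
\end{lem}

\begin{proof}
The vector $(v(k_i)-e_i\Lambda v)_i$ lies in the two-dimensional kernel of $\Lambda$. That kernel is spanned by the restrictions of $h$ and $h'$. By \eqref{eq:tangent}, it is also spanned by the restrictions of $\partial_mc_\theta$ and $\partial_xc_\theta$.
\end{proof}

\begin{lem}[Positivity of the three-point functional]
\label{lem:positive}
The following hold.
\begin{enumerate}
\item\label{item:shift} $\Lambda h(\cdot-r)\geq0$ for all $r\in\RR$, with strict inequality if $x=0$ and $r\neq0$.
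\item\label{item:logconvex} $\Lambda\varphi\geq0$ for every positive, log-convex function $\varphi$ on $[k_1,k_2]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Definition \ref{defn:Lambda}, we have $\Lambda\varphi\geq0$ whenever $q:=\varphi/h$ is a convex function of the variable $\ell$, with strict inequality if the convexity is strict. Where $q$ is smooth, convexity in $\ell$ means that
\begin{equation}
\label{eq:convex}
q''-\frac{\ell''}{\ell'}\,q'\geq0.
\end{equation}
In Item \eqref{item:logconvex}, it suffices to take $\varphi(k)=e^{sk}$ with $s\in\RR$. Indeed, a log-convex function is bounded above at $k_0$ by the multiple of an exponential which agrees with it at $k_1$ and $k_2$.

If $x=0$, then $\ell$ is linear in $k$. The quotient $e^{sk}/h(k)$ is convex, and $h(k-r)/h(k)$ is a non-constant exponential when $r\neq0$. Both items follow. By reflection, we may now suppose that $x>0$. Let $\lambda_0:=0$ and
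$$
\alpha_n:=\frac1{y+\lambda_n},\qquad S_2:=\sum_{n\geq0}\alpha_n^2,\qquad S_3:=\sum_{n\geq0}\alpha_n^3.
$$
By \eqref{eq:explicit} and \eqref{eq:product}, we have $\ell=-1/x+\sum\alpha_n$, so $\ell'=-S_2$ and $\ell''=2S_3$.

\setcounter{step}{0}
\begin{step}[Exponentials]
For $q=e^{sk}/h$, the left-hand side of \eqref{eq:convex} is
$$
q\left((s-\ell)^2+\frac{2S_3}{S_2}(s-\ell)+S_2\right).
$$
This is non-negative because $S_3^2\leq S_2^3$.
\end{step}

\begin{step}[Translates]
Let $r\neq0$ and $q=h(\cdot-r)/h$. For $y>\max\{0,r\}$, put
$$
d_n:=\frac1{y-r+\lambda_n}-\alpha_n.
$$
All the $d_n$ have the sign of $r$, and $\alpha_n^2=d_n(r^{-1}-\alpha_n)$. Hence $\alpha_i^2d_j-\alpha_j^2d_i=d_id_j(\alpha_j-\alpha_i)$, and therefore
\begin{align*}
S_3\sum_jd_j-S_2\sum_j\alpha_jd_j&=\sum_{i<j}(\alpha_i-\alpha_j)\left(\alpha_i^2d_j-\alpha_j^2d_i\right)\\
&=-\sum_{i<j}d_id_j(\alpha_i-\alpha_j)^2.
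\end{align*}
Also, $(\log q)'=\sum d_n$ and $(\log q)''=-\sum(d_n^2+2\alpha_nd_n)$. The left-hand side of \eqref{eq:convex} is thus
$$
2q\sum_{i<j}d_id_j\left(1-\frac{(\alpha_i-\alpha_j)^2}{S_2}\right),
$$
which is non-negative since $(\alpha_i-\alpha_j)^2\leq\max\{\alpha_i^2,\alpha_j^2\}\leq S_2$. If $r<0$, this covers all of $J_\theta$. If $r>0$, then $q$ is continuous, non-negative, and zero for $0<y\leq r$, so its convexity in $\ell$ persists across $y=r$.
\end{step}
Both items are now proved.
\end{proof}

\begin{cor}[First variation at a comparison law]
\label{cor:variation}
We have $\Lambda\mu_\theta\geq0$. If $\nu$ is the kernel in Lemma \ref{lem:kernel} and $\pi$ is bounded, then also $\Lambda(\nu*\mu_\theta)\geq0$.
\end{cor}

\begin{proof}
Taking second difference quotients in Lemma \ref{lem:positive}\eqref{item:shift} gives $\Lambda h''\geq0$. Hence $\Lambda\mu_\theta=x^2\Lambda h''\geq0$ by \eqref{eq:h}.

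By Lemma \ref{lem:kernel}, the distribution $(1+x\partial)^2\nu$ is the sum of a linear combination of $\delta_0$ and $\delta_0'$ and the integrable function
$$
\omega:=\nu+2x\nu'+x^2\nu''\quad\hbox{on }\RR\setminus\{0\}.
$$
Log-convexity gives $\nu\nu''\geq(\nu')^2$, so $\nu\omega\geq(\nu+x\nu')^2$ and $\omega\geq0$. By \eqref{eq:h}, the function $\nu*\mu_\theta$ differs on $J_\theta$ from $\omega*h$ by a linear combination of $h$ and $h'$. Consequently,
$$
\Lambda(\nu*\mu_\theta)=\int_\RR\omega(r)\,\Lambda h(\cdot-r)\,dr\geq0,
$$
by Lemma \ref{lem:positive}\eqref{item:shift}.
\end{proof}

\section{The three-point maximum principle}
\label{sec:maximum}

For a function $D$ on $\RR$ and a triple $\mathbf k=(k_1,k_0,k_2)$ with $k_1\leq k_0\leq k_2$, we write
$$
M(D,\mathbf k):=\min\{D(k_1),-D(k_0),D(k_2)\}.
$$
Thus $M(D,\mathbf k)>0$ exactly when $D$ has the sign pattern $+,-,+$ at $\mathbf k$.

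\begin{thm}[Three-point maximum principle for option prices]
\label{thm:maximum}
If $X$ is admissible, then $M(c_X-c_\theta,\mathbf k)\leq0$ for all $\theta\in\Theta$ and all $\mathbf k$.
\end{thm}

\begin{proof}
We shall connect $c_X$ to $G$ by the pricing equation and maximize $M$ jointly over time, the parameter $\theta$, and the three points.

\setcounter{step}{0}
\begin{step}[Reduction to $a>0$ and bounded $\pi$]
On each half-line, $\pi$ is convex and integrable at infinity, so it is non-increasing in $|y|$. Hence the functions $\pi_\eps(y):=\pi(y+\eps\sign y)$ are bounded, log-convex on each half-line, and increase to $\pi$ as $\eps\downarrow0$. By Lemma \ref{lem:kernel}, the prices for the characteristics $(a+\eps,\pi_\eps)$ converge uniformly to $c_X$. The conclusion is preserved under such limits, so we may assume that $a>0$ and $\pi$ is bounded.
\end{step}

\begin{step}[The pricing equation]
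Let $c_t$ be the price for the characteristics $(ta,t\pi)$, where $0\leq t\leq1$. Then $c_0=G$, $c_1=c_X$, and $t\mapsto c_t$ is continuous in the supremum norm. Because $a>0$, formulas \eqref{eq:Green} and \eqref{eq:muhat} show that $c_t(k)$ is smooth in $(t,k)$ for $t>0$ and obeys
$$
\partial_tc_t=\mathcal Lc_t,\qquad\mathcal L\varphi:=\left(\tfrac a2\delta_0+\nu\right)*\left(\varphi''-\tfrac14\varphi\right).
$$
By Lemma \ref{lem:kernel}, there are constants $b_0,b_1$ such that
\begin{equation}
\label{eq:L}
\mathcal L\varphi=\tfrac a2\varphi''+b_1\varphi'+b_0\varphi+p*\varphi.
\end{equation}
Fix $\gamma>|b_0|+\|p\|_{L^1}$ and suppose that the theorem fails. Since $|c_t-c_\theta|\leq G$ and $G$ vanishes at infinity, Lemma \ref{lem:parameters}\eqref{item:compact} shows that
$$
e^{-\gamma t}M(c_t-c_\theta,\mathbf k),\qquad t\in[0,1],\quad\theta\in\bar\Theta,\quad k_1\leq k_0\leq k_2,
$$
attains a positive maximum. Let $(t,\theta,\mathbf k)$ be a maximizer, and write $D:=c_t-c_\theta$ and $M:=M(D,\mathbf k)>0$.
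\end{step}

\begin{step}[The maximizer is not a boundary point]
\label{step:interior}
The three points are distinct because $M>0$. We have $t>0$, since $c_0-c_\theta\geq0$.

Suppose that $\theta\notin\Theta$ and $e^{k/2}c_\theta(k)=\min\{e^k,C\}$. The function $e^{k/2}c_t(k)$ is non-decreasing and at most $e^k$. Thus $D(k_1)>0$ implies that
$$
C<e^{k_1/2}c_t(k_1)\leq e^{k_0/2}c_t(k_0),
$$
and so $D(k_0)>0$, a contradiction. The other case in Lemma \ref{lem:parameters}\eqref{item:compact} is excluded in the same way, using $k_2$ and the fact that $e^{-k/2}c_t(k)$ is non-increasing. Hence $\theta\in\Theta$.

Finally, $c_\theta=G\geq c_t$ outside the interval $J_\theta$. Therefore $k_1,k_2$, and hence $k_0$, belong to $J_\theta$. Let $\Lambda$ be the corresponding three-point functional.
\end{step}

\begin{step}[Equioscillation]
\label{step:equi}
We apply Lemma \ref{lem:level} with $v=D$ and obtain a $\tau$ such that, as $\eta\downarrow0$,
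\begin{equation}
\label{eq:improve}
e_i\left(c_t-c_{\theta+\eta\tau}\right)(k_i)=(1-\eta)\,e_iD(k_i)+\eta\Lambda D+o(\eta).
\end{equation}
Maximality forces $\Lambda D\leq M$. But $\Lambda D$ is a proper convex combination of the three numbers $e_iD(k_i)\geq M$. Hence
\begin{equation}
\label{eq:equi}
D(k_1)=-D(k_0)=D(k_2)=\Lambda D=M.
\end{equation}
Step \ref{step:interior} and the preceding argument apply to every maximizer. If $D(j)>M$ for some $j$, then replacing $k_1$ or $k_2$ by $j$ would give a maximizer which violates \eqref{eq:equi}. If $D(j)<-M$ for some $j\in(k_1,k_2)$, then replacing $k_0$ by $j$ would do the same. Therefore,
\begin{equation}
\label{eq:global}
D\leq M\quad\hbox{on }\RR\qquad\hbox{and}\qquad D\geq-M\quad\hbox{on }[k_1,k_2].
\end{equation}
Since $D$ is smooth on $J_\theta$, we conclude that $D'(k_i)=0$ for each $i$ and that $\Lambda D''\leq0$.
\end{step}

\begin{step}[Lower bound for the time derivative]
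We apply Lemma \ref{lem:level} with $v=-\partial_tc_t$. By \eqref{eq:equi}, there is a $\tau$ such that
$$
e_i\left(c_{t-\eta}-c_{\theta+\eta\tau}\right)(k_i)=M-\eta\Lambda\partial_tc_t+o(\eta),\quad i=1,0,2.
$$
By maximality, the least of these three numbers is at most $e^{-\gamma\eta}M$. Thus,
\begin{equation}
\label{eq:lower}
\Lambda\partial_tc_t\geq\gamma M.
\end{equation}
\end{step}

\begin{step}[Upper bound for the time derivative]
By \eqref{eq:Green}, we have $\mathcal Lc_\theta=-\frac a2\mu_\theta-\nu*\mu_\theta$ on $J_\theta$. Hence $\Lambda\mathcal Lc_\theta\leq0$ by Corollary \ref{cor:variation}. Together with \eqref{eq:L} and Step \ref{step:equi}, this gives
$$
\Lambda\partial_tc_t\leq\Lambda\mathcal LD\leq b_0M+\int_\RR D(j)\,\Lambda p(\cdot-j)\,dj.
$$
If $j\notin[k_1,k_2]$, then $p(\cdot-j)$ is log-convex or zero on $[k_1,k_2]$. In this case $\Lambda p(\cdot-j)\geq0$ by Lemma \ref{lem:positive}\eqref{item:logconvex}, and $D(j)\leq M$ by \eqref{eq:global}. If $j\in[k_1,k_2]$, then $|D(j)|\leq M$ by \eqref{eq:global}. In either case the integrand is at most $M|\Lambda p(\cdot-j)|$. Since the $\beta_i$ have sum one, we obtain
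$$
\Lambda\partial_tc_t\leq\left(|b_0|+\|p\|_{L^1}\right)M<\gamma M.
$$
\end{step}
This contradicts \eqref{eq:lower} and proves the theorem.
\end{proof}

\section{Applications of the maximum principle to implied volatility}
\label{sec:shape}

Theorem \ref{thm:maximum}, restricted to $x=0$, already shows that the sublevel sets of $\Sigma_X$ are intervals. To exclude flat pieces, we use the theorem for nearby laws and for $x\neq0$ as well.

\begin{thm}[Shape of the smile generated by an admissible law]
\label{thm:shape}
Let $X$ be admissible with $\pi\not\equiv0$. Then $\Sigma_X$ is strictly U-shaped on $J_X$. If $\pi$ is positive on both half-lines, then $J_X=\RR$ and $\Sigma_X(k)\to\infty$ as $k\to\pm\infty$. In that case $\Sigma_X$ has exactly one local minimum and no local maximum.
\end{thm}

\begin{proof}
\setcounter{step}{0}
We prove quasi-convexity, then strictness, and then the assertion about the wings.

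\begin{step}[Quasi-convexity]
\label{step:quasi}
Suppose that $k_1<k_0<k_2$ and $\Sigma_X(k_0)>s>\max\{\Sigma_X(k_1),\Sigma_X(k_2)\}$. Black--Scholes values of \eqref{eq:c} decrease strictly with the volatility, so $M(c_X-c_{(s^2/2,0)},\mathbf k)>0$. This contradicts Theorem \ref{thm:maximum}. Hence $\Sigma_X$ is quasi-convex.
\end{step}

\begin{step}[A flat piece can occur only at the minimum]
Suppose that $\Sigma_X$ is a positive constant on an open interval $I$. Then $D:=c_X-c_\theta$ vanishes on $I$ for some $\theta=(m,0)\in\Theta$. If $D(j)>0$ for some $j$, we form a triple from $j$ and two points of $I$, so that $j$ is $k_1$ or $k_2$. For this triple, $e_iD(k_i)\geq0$ for each $i$ and $\Lambda D>0$. The perturbation \eqref{eq:improve}, with $c_X$ in place of $c_t$, then contradicts Theorem \ref{thm:maximum}. Hence $D\leq0$ on $\RR$.
\end{step}

\begin{step}[There are no flat pieces]
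\label{step:flat}
We continue with the same $I$, $\theta$, and $D$. Let $c^s$ and $\mu^s$ correspond to the admissible characteristics $(a,s\pi)$, where $0<s\leq1$. By \eqref{eq:Green} and \eqref{eq:muhat},
$$
c^{1-\eta}-c_X=\int_{1-\eta}^1\nu*\mu^s\,ds.
$$
We have $\mu_X=\mu^s*\tilde\mu^{1-s}$, where $\tilde\mu^{r}$ corresponds to $(0,r\pi)$ and converges weakly to $\delta_0$ as $r\downarrow0$. Therefore,
$$
\|\nu*\mu_X-\nu*\mu^s\|_{L^1}\leq\|\nu*\tilde\mu^{1-s}-\nu\|_{L^1}\to0\quad\hbox{as }s\uparrow1.
$$
Along some sequence $\eta\downarrow0$, it follows that
\begin{equation}
\label{eq:quotient}
\eta^{-1}\left(c^{1-\eta}-c_X\right)\to w:=\nu*\mu_X\quad\hbox{a.e. on }\RR.
\end{equation}
Now $\mu_X=h+(\frac14-\partial^2)D$ and $D=0$ on $I$. For $k\in I$, the convolution of $\nu$ with the second term involves only values of $\nu$ away from the origin, where $(\frac14-\partial^2)\nu=-p$. Hence
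\begin{equation}
\label{eq:w}
w=\nu*h+p*|D|\quad\hbox{a.e. on }I.
\end{equation}
Choose $k_1<k_0<k_2$ in $I$ at which \eqref{eq:quotient} and \eqref{eq:w} hold. Since $\nu\not\equiv0$, the strict inequality in Lemma \ref{lem:positive}\eqref{item:shift} gives $\Lambda(\nu*h)>0$. Since $D=0$ on $I$, Lemma \ref{lem:positive}\eqref{item:logconvex} gives $\Lambda(p*|D|)\geq0$. Thus $\Lambda w>0$. Lemma \ref{lem:level} with $v=w$ provides a $\tau$ such that, along the sequence,
$$
e_i\left(c^{1-\eta}-c_{\theta+\eta\tau}\right)(k_i)=\eta\Lambda w+o(\eta),\quad i=1,0,2.
$$
For small $\eta$, this contradicts Theorem \ref{thm:maximum} for the characteristics $(a,(1-\eta)\pi)$.

A continuous, quasi-convex function which is not constant on any interval is strictly U-shaped. Steps \ref{step:quasi} and \ref{step:flat} therefore give the first assertion.
\end{step}

\begin{step}[The wings]
Suppose that $\pi>0$ on $(0,\infty)$. The convex function $\log\pi$ has an affine minorant there, so $\EE e^{uX}=\infty$ for large $u$ \cite[Theorem 25.17]{Sato}. In particular, $X$ is unbounded above. If $\Sigma_X$ were bounded on $[0,\infty)$, the call prices for $k\geq0$ would be bounded by Black--Scholes prices, and
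$$
\EE e^{uX}=u(u-1)\int_\RR e^{(u-1)k}\,\EE(e^X-e^k)^+\,dk
$$
would be finite for every $u>1$. Hence $\Sigma_X$ is unbounded on $[0,\infty)$ and, being U-shaped, tends to infinity.

Replacing $p(y)$ by $p(-y)$ preserves admissibility and replaces $c_X(k)$ by $c_X(-k)$. The same conclusion therefore holds for the left wing when $\pi>0$ on $(-\infty,0)$.
\end{step}
The last assertion follows, since $k_*$ must then be finite.
\end{proof}

\begin{rmk}[Application to exponential L\'evy models]
Theorem \ref{thm:shape} applies to each model in Example \ref{exmp:Levy}, at every maturity. Thus a single variance gamma law never produces a W-shape, although a mixture of two can do so \cite{KR}. The conclusion cannot be strengthened to convexity of $\Sigma_X$, because $\Sigma_X(k)=O(\sqrt{|k|})$ in the wings \cite{Lee}.
\end{rmk}

\begin{rmk}[Log-convexity cannot be replaced by monotonicity]
Take $a=0$ and $\pi=t1_{(0,1)}$, and let $t\downarrow0$. For non-integer $k>0$, at least $\lceil k\rceil$ jumps are needed to exceed $k$, and the call price $C$ is of exact order $t^{\lceil k\rceil}$. Inversion of the Black--Scholes formula gives $\Sigma_X(k)^2\sim k^2/(2\log(1/C))$, so
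$$
2\log(1/t)\,\Sigma_X(k)^2\to k^2/\lceil k\rceil.
$$
At $k=0.5$, $0.9$, and $1.1$, the limits are $0.25$, $0.81$, and $0.605$. Hence the smile has a local maximum for all small $t$.
\end{rmk}

\part{Applications to classical and rough Heston models}
\label{part:Heston}

\section{Infinite divisibility of the log-price and shape of the smile}
\label{sec:Heston}

In Section \ref{subsec:Riccati}, we solve the Riccati equation of the model for every $u\in\CC_+$. In Section \ref{subsec:ID}, we use that solution to identify the law of $X_T$ and apply Theorem \ref{thm:shape}.

\subsection{Invariant discs for the Riccati--Volterra equation}
\label{subsec:Riccati}

We shall use the following results, which hold under the hypotheses of Example \ref{exmp:Heston}.

By \cite[Theorem 7.1]{ALP}, the system \eqref{eq:Heston} has a continuous weak solution with $V\geq0$, which is unique in law, and $e^{X_t}$ is a martingale. If $0\leq\Real u\leq1$, then the equation
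$$
\psi=K*F(u,\psi),\qquad F(u,\psi):=\tfrac12(u^2-u)+(\rho\sigma u-\kappa)\psi+\tfrac12\sigma^2\psi^2,
$$
has a unique solution in $L^2_{\mathrm{loc}}[0,\infty)$, and
\begin{equation}
\label{eq:transform}
\EE e^{uX_T}=\exp\left(\kappa\bar v\int_0^T\psi\,dt+V_0\int_0^TF(u,\psi)\,dt\right).
\end{equation}

Because $K$ is completely monotone, there is a non-negative, locally finite measure $L$ with $L*K\equiv1$ \cite[Theorem 5.5.4]{GLS}. For each $\gamma>0$, the solution $N_\gamma$ to $N_\gamma+\gamma K*N_\gamma=\gamma K$ obeys $N_\gamma\geq0$ and $\int_0^\infty N_\gamma\,dt\leq1$ \cite[Theorem 5.3.1]{GLS}.

The substitution $\psi=uq$ leads to the equation
\begin{equation}
\label{eq:Riccati}
q=K*Z(u,q),\qquad Z(u,q):=\frac u2\left(1+2\rho\sigma q+\sigma^2q^2\right)-\frac12-\kappa q.
\end{equation}

\begin{prop}[Global solvability and preservation of the upper half-plane]
\label{prop:Riccati}
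For every $u\in\CC_+$, equation \eqref{eq:Riccati} has a unique continuous solution, $q(\cdot,u)$, on $[0,\infty)$. The function $q$ is jointly continuous, holomorphic in $u$, and obeys $\Imag q\geq0$. Moreover, $q(t,i\xi)$ is bounded for $t\geq0$ and $\xi\geq1$.
\end{prop}

\begin{proof}
Uniqueness holds because $Z$ is locally Lipschitz in $q$. For $\eta\in(0,1)$, let
$$
U_\eta:=\{u\in\CC:\Imag u>\eta(1+|\Real u|)\}.
$$
These sets exhaust $\CC_+$, and each contains $i[1,\infty)$. For $\eps>0$, let
$$
\Phi(q):=\Imag q-\eps|q|^2,\qquad\Delta:=\{q\in\CC:\Phi(q)\geq0\}.
$$
Thus $\Delta$ is a closed disc in $\bar\CC_+$ with $0\in\partial\Delta$. It suffices to show that, for some $\eps=\eps(\eta)$, there is a solution for $u\in U_\eta$ with values in $\Delta$ and the stated dependence on $u$.

\setcounter{step}{0}
\begin{step}[The field $Z$ points strictly into $\Delta$]
The derivative of $\Phi$ in the direction $Z$ is $d\Phi(Z)=\Imag((1-2i\eps\bar q)Z)$. At $q=0$, it equals $\frac12\Imag u>0$. Every other point of $\partial\Delta$ has the form $q=-1/\zeta$ with $\zeta=r+i\eps$ and $r\in\RR$. At such a point, $1-2i\eps\bar q=\zeta^2/|\zeta|^2$, and so
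\begin{align*}
|\zeta|^2\,d\Phi(Z)&=\Imag\left(\frac u2\left(\zeta^2-2\rho\sigma\zeta+\sigma^2\right)-\frac{\zeta^2}2+\kappa\zeta\right)\\
&=\frac{\Imag u}2\left(r^2-2\rho\sigma r+\sigma^2-\eps^2\right)+\eps\left((r-\rho\sigma)\Real u-r+\kappa\right).
\end{align*}
We have $r^2-2\rho\sigma r+\sigma^2\geq(1-|\rho|)(r^2+\sigma^2)$. For $u\in U_\eta$, the last term is at most $\eps\eta^{-1}(|r|+\sigma+\kappa)\Imag u$ in absolute value. We may therefore fix $\eps=\eps(\eta)$ so that $d\Phi(Z)>0$ on $\partial\Delta$ for all $u\in U_\eta$.
\end{step}

\begin{step}[Construction of the solution in $\Delta$]
Let $u$ range over a compact subset of $U_\eta$. We have
$$
\Phi\left(q+\gamma^{-1}Z\right)=\Phi(q)+\gamma^{-1}d\Phi(Z)-\eps\gamma^{-2}|Z|^2.
$$
By compactness, $d\Phi(Z)$ has a positive lower bound near $\partial\Delta$, and $\Phi$ has one on the rest of $\Delta$. Hence $q\mapsto q+\gamma^{-1}Z(u,q)$ maps $\Delta$ into itself when $\gamma$ is large. By the definition of $N_\gamma$, equation \eqref{eq:Riccati} is equivalent to
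\begin{equation}
\label{eq:fixed}
q=N_\gamma*\left(q+\gamma^{-1}Z(u,q)\right).
\end{equation}
If $q$ takes values in $\Delta$, then the right-hand side is a convex combination of $0$ and points of $\Delta$, so it also takes values in $\Delta$. The resulting map on $C([0,T];\Delta)$ is a contraction for the norm $\sup_te^{-\lambda t}|q(t)|$ when $\lambda$ is large, because $Z$ is Lipschitz on $\Delta$ and $\int_0^\infty e^{-\lambda t}N_\gamma\,dt\to0$ as $\lambda\to\infty$. The iterates starting from $q=0$ are jointly continuous and holomorphic in $u$, and they converge locally uniformly in $(t,u)$.
\end{step}
Their limit is the required solution.
\end{proof}

\subsection{The law of the log-price and its smile}
\label{subsec:ID}

\begin{thm}[Infinite divisibility of the Volterra Heston log-price]
\label{thm:ID}
Assume the hypotheses of Example \ref{exmp:Heston} and let $T>0$. Then $X_T$ is infinitely divisible, has no Gaussian component, and has a L\'evy density which is positive and completely monotone in $|y|$ on each half-line. In particular, $X_T$ is admissible.
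\end{thm}

\begin{proof}
For $u\in\CC_+$, define
$$
P(u):=\kappa\bar v\int_0^Tq(t,u)\,dt+V_0\int_{[0,T]}q(T-t,u)\,L(dt).
$$
By \eqref{eq:Riccati}, we have $(L*q)(T)=\int_0^TZ(u,q)\,dt$. Hence \eqref{eq:transform} and the uniqueness of $\psi$ give
\begin{equation}
\label{eq:P}
\EE e^{i\xi X_T}=\exp\left(i\xi P(i\xi)\right),\quad\xi>0.
\end{equation}

\setcounter{step}{0}
\begin{step}[L\'evy--Khintchine representation]
By Proposition \ref{prop:Riccati}, the function $P$ is holomorphic with $\Imag P\geq0$ on $\CC_+$, and it is bounded on $i[1,\infty)$. Its Nevanlinna representation therefore has no linear term:
$$
P(u)=b+\int_\RR\left(\frac1{s-u}-\frac s{1+s^2}\right)\varrho(ds),
$$
where $b\in\RR$, $\varrho\geq0$, and $\int(1+s^2)^{-1}\varrho(ds)<\infty$. By \eqref{eq:P}, we have $\varrho(\{0\})=\lim_{\xi\downarrow0}\xi\Imag P(i\xi)=0$. For $s\neq0$ and $u\in i\RR$,
$$
\frac u{s-u}=\int_{\{sy>0\}}(e^{uy}-1)|s|e^{-sy}\,dy.
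$$
The two quantities
$$
\int_{\{sy>0\}}(1\wedge y^2)|s|e^{-sy}\,dy\qquad\hbox{and}\qquad\int_{\{sy>0,\ |y|\leq1\}}y|s|e^{-sy}\,dy-\frac s{1+s^2}
$$
are both $O((1+s^2)^{-1})$. By Fubini's theorem, $uP(u)$ is a L\'evy--Khintchine exponent with no Gaussian term and with L\'evy density
$$
\pi(y)=\int_{\{s:\,sy>0\}}|s|e^{-sy}\,\varrho(ds).
$$
This density is completely monotone in $|y|$ on each half-line. Formula \eqref{eq:P} and its complex conjugate identify the corresponding law with that of $X_T$.
\end{step}

\begin{step}[There are jumps of both signs]
Suppose that $\varrho$ vanishes on one half-line. The function
$$
\Real P(i\xi)=b+\int_\RR\left(\frac s{s^2+\xi^2}-\frac s{1+s^2}\right)\varrho(ds)
$$
is bounded for $\xi\geq1$, so monotone convergence gives $\int|s|(1+s^2)^{-1}\varrho(ds)<\infty$. Hence $\int(1\wedge|y|)\pi\,dy<\infty$, and $X_T$ has the law of a constant plus a convergent sum of jumps of one sign. It is thus bounded on one side.

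By uniqueness in law, we may take $W$ to be independent of $(V,B)$. Conditionally on $(V,B)$, the variable $X_T$ is then normal with variance $(1-\rho^2)\int_0^TV_t\,dt$. This variance is positive with positive probability, since $V\equiv0$ does not solve \eqref{eq:Heston} when $V_0+\kappa\bar v>0$. Hence $X_T$ is unbounded on both sides, a contradiction.
\end{step}
Finally, $\EE e^{X_T}=1$ by the martingale property, so $X_T$ is admissible.
\end{proof}

\begin{thm}[Shape of classical and rough Heston smiles]
\label{thm:Heston}
Assume the hypotheses of Example \ref{exmp:Heston}. For every $T>0$, there is a $k_*(T)\in\RR$ such that the implied volatility at maturity $T$ is strictly decreasing on $(-\infty,k_*(T)]$, is strictly increasing on $[k_*(T),\infty)$, and tends to infinity as $k\to\pm\infty$. The same conclusion holds if any independent admissible variable is added to $X_T$.
\end{thm}

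\begin{proof}
The characteristics of independent variables add, and a sum of log-convex functions is log-convex. Hence an independent sum of admissible variables is admissible. The conclusions now follow from Theorems \ref{thm:ID} and \ref{thm:shape}.
\end{proof}

\begin{rmk}[Application to multi-factor and jump models]
The last assertion of Theorem \ref{thm:Heston} covers models with several independent Heston or rough Heston factors, with correlations of either sign. It also covers such models with independent jumps of any type listed in Example \ref{exmp:Levy}. It does not cover normally distributed jumps, whose density is not log-convex.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ALP} E. Abi Jaber, M. Larsson, and S. Pulido, \emph{Affine Volterra processes}, Ann. Appl. Probab. \textbf{29} (2019), 3155--3200.

\bibitem{AL} E. Al\`os and J. A. Le\'on, \emph{On the curvature of the smile in stochastic volatility models}, SIAM J. Financial Math. \textbf{8} (2017), 373--399.

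\bibitem{Beckenbach} E. F. Beckenbach, \emph{Generalized convex functions}, Bull. Amer. Math. Soc. \textbf{43} (1937), 363--371.

\bibitem{BFU} S. del Ba\~no Rollin, A. Ferreiro-Castilla, and F. Utzet, \emph{A new look at the Heston characteristic function}, arXiv:0902.2154.

\bibitem{ER} O. El Euch and M. Rosenbaum, \emph{The characteristic function of rough Heston models}, Math. Finance \textbf{29} (2019), 3--38.

\bibitem{FJ} M. Forde and A. Jacquier, \emph{Small-time asymptotics for implied volatility under the Heston model}, Int. J. Theor. Appl. Finance \textbf{12} (2009), 861--876.

\bibitem{GJ} J. Gatheral and A. Jacquier, \emph{Convergence of Heston to SVI}, Quant. Finance \textbf{11} (2011), 1129--1132.

\bibitem{GP} P. Glasserman and D. Pirjol, \emph{W-shaped implied volatility curves and the Gaussian mixture model}, Quant. Finance \textbf{23} (2023), 557--577.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra integral and functional equations}, Cambridge University Press, 1990.

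\bibitem{Heston} S. L. Heston, \emph{A closed-form solution for options with stochastic volatility with applications to bond and currency options}, Rev. Financial Stud. \textbf{6} (1993), 327--343.

\bibitem{Karlin} S. Karlin, \emph{Total positivity}, vol. I, Stanford University Press, 1968.

\bibitem{KR} M. Keller-Ressel, \emph{W-shaped implied volatility curves in a variance-gamma mixture model}, arXiv:2209.14726.

\bibitem{Kennington} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. \textbf{34} (1985), 687--704.

\bibitem{Korevaar} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Kwasnicki} M. Kwa\'snicki, \emph{Fluctuation theory for L\'evy processes with completely monotone jumps}, Electron. J. Probab. \textbf{24} (2019), paper no. 40.

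\bibitem{Lee} R. W. Lee, \emph{The moment formula for implied volatility at extreme strikes}, Math. Finance \textbf{14} (2004), 469--480.

\bibitem{Lucic} V. Lucic, \emph{On singularities in the Heston model}, Large deviations and asymptotic methods in finance, Springer, 2015, pp. 439--448.

\bibitem{RT} E. Renault and N. Touzi, \emph{Option hedging and implied volatilities in a stochastic volatility model}, Math. Finance \textbf{6} (1996), 279--302.

\bibitem{Rogers} L. C. G. Rogers, \emph{Wiener--Hopf factorization of diffusions and L\'evy processes}, Proc. London Math. Soc. (3) \textbf{47} (1983), 177--191.

\bibitem{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

\bibitem{Tankov} P. Tankov, \emph{Pricing and hedging in exponential L\'evy models: review of recent results}, Paris--Princeton Lectures on Mathematical Finance 2010, Springer, 2011, pp. 319--359.

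\bibitem{Watson} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, second ed., Cambridge University Press, 1944.

\bibitem{Weinberger} H. F. Weinberger, \emph{A characterization of the P\'olya frequency functions of order 3}, Applicable Anal. \textbf{15} (1983), 53--69.

\end{thebibliography}

\end{document}
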